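\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{covering}{$\delta$-Covering}
\newtheorem*{packing}{$\delta$-Packing}
\newtheorem*{unif}{Uniform continuity}
\newtheorem*{mono}{Monotonicity}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stationary utility, time perspective and ordinal discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive utility is derived from Koopmans's ordinal postulates, but it is usually applied under the assumption that its aggregator is a contraction. That assumption depends on the scale in which utility is measured. This paper determines which preferences satisfy it in some scale. Let $N_n$ be the least number of $n$-period plans from which every indifference class can be reached. A stationary preference has a contracting aggregator if and only if $N_n$ grows exponentially, and the least modulus is then $\lim_n N_n^{-1/n}$. A second counting condition characterizes exponential discounting, with no separability axiom beyond stationarity. We also settle a question left open by Koopmans, Diamond and Williamson in 1964. Under Koopmans's postulates, utility differences tend to zero uniformly when programs are postponed indefinitely, although there may be no scale in which they do so geometrically.
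\end{abstract}

\newpage

\section{Introduction}

Models of growth and saving often let the rate of time preference depend on consumption. The standard way to do so is to assume that the utility of a program $x=(x_0,x_1,\dots)$ satisfies
\begin{equation}\label{eqrec}
U(x_0,x_1,x_2,\dots)=W\big(x_0,U(x_1,x_2,\dots)\big)
\end{equation}
for some \textit{aggregator} $W$. Two approaches lead to this equation. \cite{K1960} starts from a preference and derives (\ref{eqrec}) from ordinal postulates. \cite{LS1984} start from the aggregator and assume, among other things, that for some $\delta<1$,
\begin{equation}\label{eqcon}
|W(c,p)-W(c,q)|\leq \delta\,|p-q| \quad\text{for all $c$, $p$ and $q$}.
\end{equation}
Under (\ref{eqcon}), the aggregator determines the utility function, and the dynamic programming methods of \cite{B1965} apply.

Condition (\ref{eqcon}) is not ordinal. An increasing transformation of $U$ leaves every choice unchanged, yet it can create or destroy the contraction property and can alter its modulus. One would therefore like to know which preferences satisfy (\ref{eqcon}) in some scale, and with which $\delta$. The classical result in this direction is due to \cite{KDW1964}. They show that, under Koopmans's postulates, there is a scale in which postponing two programs never enlarges the difference between their utilities. This property, called \textit{weak time perspective}, corresponds to $\delta=1$. Their work leaves open whether the difference tends to zero when the postponement is repeated indefinitely, and hence whether it can be made to decay at a geometric rate.

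This paper answers both questions. Our criterion for geometric decay counts plans. Suppose that the decision maker must choose her first $n$ periods of consumption from a list, and is free afterwards. Let $N_n$ be the length of the shortest list that still lets her reach every indifference class. The less the distant future matters, the longer the list has to be. We define the \textit{ordinal discount factor} by
\begin{equation}\label{eqdelta}
\delta^*=\lim_{n\to\infty}N_n^{-1/n}.
\end{equation}
We prove that (\ref{eqcon}) holds in some scale if and only if $\delta\geq\delta^*$. Thus a contracting aggregator exists exactly when $\delta^*<1$, and in that case the best modulus is attained.

A dual count yields the additive model of \cite{S1937}. Let $M_n$ be the largest number of $n$-period plans that are strictly ranked whatever follows them. We show that a stationary preference is represented by $\sum_t\delta^t v(x_t)$ if and only if
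$$M_n\leq\delta^{-n}\leq N_n\quad\text{for every $n$}.$$

We then turn to Koopmans's full set of postulates, and prove that utility differences always tend to zero under postponement, uniformly in the programs compared and in the consumption inserted before them. In other words, his assumption of continuity for the sup distance already implies continuity for the product topology. The postulates do not imply $\delta^*<1$. We give a polynomial aggregator that satisfies all of them and for which the largest difference after $n$ postponements is at least of order $n^{-1/2}$ in every scale.

The main difficulty is to construct a utility scale. A new metric on utility levels would not suffice, because utility differences have to add up along the line. Covering numbers of intervals are additive up to a bounded error, and postponement delays the sequence of these numbers by one step. We evaluate that sequence with a positive eigenvector of the adjoint of the delay operator. The eigenvector removes the bounded errors, and its eigenvalue becomes the discount factor.

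The paper is organized as follows. Section \ref{sec2} describes the setting and the representation. Section \ref{sec3} states the axioms and the two characterizations. Section \ref{sec4} treats time perspective under Koopmans's postulates. The proofs are in the Appendix.

\subsection{Related literature}

\cite{BB1997} survey the axiomatic and the aggregator approaches. Much of the work on aggregators weakens (\ref{eqcon}) in order to recover a utility function or to solve a Bellman equation; see \cite{B1990}, \cite{RR2007}, \cite{MM2010} and \cite{BLV2024}. The closest to our question is \cite{W2024}, who uses ordinal transformations of a recursive utility to obtain weaker conditions for existence and for discounting in a Markov setting. Our setting is deterministic and compact. Within it, our condition is necessary as well as sufficient, refers only to the preference, and gives the best modulus over all scales. We know of no earlier condition with these properties.

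The irrelevance of the distant future is usually assumed, either as continuity for the product topology (\cite{D1965}; see \cite{ABO2026} for a recent treatment) or as the biconvergence condition of \cite{S1990}. In Theorem \ref{thmvanish} it is a conclusion. The classical axiomatizations of exponential discounting add separability conditions to stationarity (\cite{K1972}, \cite{BRW2008}). In Theorem \ref{thmadd} the two counting conditions take their place.

Our construction draws on several known techniques. \cite{KDW1964} obtain their scale by adapting the construction of Haar measure. Building a coordinate on an interval from exponentially growing counts, through a power series taken to its radius of convergence, is the method of \cite{MT1988} for the constant slope theorem that goes back to \cite{P1966}. \cite{BR2016} study the best Lipschitz constant in the conjugacy class of a single interval map. Here we have a continuum of maps with overlapping images, all of which must become contractions at once. Converses of the contraction principle that allow an arbitrary metric are studied by \cite{J1967} for one map and by \cite{K2000} for finite families. Finally, \cite{DB2024} obtain discount factors as eigenvalues of the adjoint of the delay operator on bounded sequences. We use this device on a weighted space of sequences.

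\section{Setting and representation}\label{sec2}

\subsection{Setting}

Time is indexed by $\N=\{0,1,2,\dots\}$. Consumption in each period belongs to a compact convex subset $X$ of a normed space. A \textit{program} is an element of $X^{\N}$, and the decision maker's preference is a binary relation $\succsim$ on $X^{\N}$, with strict part $\succ$ and symmetric part $\sim$. Unless we mention the product topology, $X^{\N}$ carries the sup distance
$$d(x,y)=\sup_{t\in\N}\|x_t-y_t\|.$$

A \textit{plan} of length $n$ is an element $w=(w_0,\dots,w_{n-1})$ of $X^n$. We write $(w,x)$ for the program that follows $w$ for $n$ periods and then starts $x$. For any sequence $x$, we denote by $x|n$ its first $n$ terms and by $\sigma x$ the sequence $(x_1,x_2,\dots)$. We write $w^n$ and $w^\infty$ for $n$ and for infinitely many repetitions of $w$. The length of an interval $J$ is $|J|$.

\subsection{Representation}

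\begin{definition}
A \textit{recursive representation} of $\succsim$ is a pair $(U,W)$ such that $U$ is a continuous function from $X^{\N}$ onto $[0,1]$ that represents $\succsim$, the function $W:X\times[0,1]\to[0,1]$ is continuous and strictly increasing in its second argument, and (\ref{eqrec}) holds. For $\delta\in(0,1)$, it is a \textit{$\delta$-contraction representation} if (\ref{eqcon}) also holds.
\end{definition}

If $(U,W)$ is a recursive representation and $\varphi$ is an increasing homeomorphism of $[0,1]$, then
\begin{equation}\label{eqscale}
\widetilde U=\varphi\circ U,\qquad \widetilde W(c,p)=\varphi\big(W(c,\varphi^{-1}(p))\big)
\end{equation}
is another one, and every other one is of this form. We call $\varphi$ a \textit{change of scale}.

Let $W_c=W(c,\cdot)$ and, for a plan $w$ of length $n$, let $W_w=W_{w_0}\circ\dots\circ W_{w_{n-1}}$. Then $U(w,x)=W_w(U(x))$. The interval $W_w([0,1])$ consists of the utility levels that remain attainable after a commitment to $w$. We call it the \textit{cell} of $w$, and say that it has \textit{order} $n$. The only cell of order $0$ is $[0,1]$. The largest length of a cell of order $n$ is
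$$\ell_n=\sup\big\{|U(w,x)-U(w,y)|: w\in X^n,\ x,y\in X^{\N}\big\}.$$
This is the largest utility difference that survives a postponement by $n$ periods. In a $\delta$-contraction representation, $\ell_n\leq\delta^n$.

\section{Main results}\label{sec3}

\subsection{Standard axioms}

The first three axioms are contained in the postulates of \cite{K1960}.

\begin{axiom}[\textbf{Continuity}]\label{ax1}
The relation $\succsim$ is represented by a function that is continuous for the sup distance.
\end{axiom}

\begin{axiom}[\textbf{Extreme programs}]\label{ax2}
There are programs $\overline x\succ\underline x$ such that $\overline x\succsim x\succsim\underline x$ for every $x\in X^{\N}$.
\end{axiom}

\begin{axiom}[\textbf{Stationarity}]\label{ax3}
For every $c\in X$ and $x,y\in X^{\N}$, $x\succsim y$ if and only if $(c,x)\succsim(c,y)$.
\end{axiom}

These axioms involve no discounting. For instance, they hold for $U(x)=\limsup_t x_t$ on $[0,1]^{\N}$. Their content is given by the following result, which is essentially Koopmans's.

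\begin{proposition}\label{prorec}
A binary relation on $X^{\N}$ satisfies Axioms \ref{ax1}-\ref{ax3} if and only if it admits a recursive representation.
\end{proposition}

\subsection{Counting plans and main axioms}

\begin{definition}
A set of plans $F\subseteq X^n$ is \textit{exhaustive} if, for every program $x$, there are $w\in F$ and a program $y$ such that $(w,y)\sim x$. It is \textit{ranked} if any two distinct members of $F$ can be labeled $w$ and $w'$ so that $(w,x)\succ(w',y)$ for all programs $x$ and $y$.
\end{definition}

Let $N_n$ be the least cardinality of an exhaustive subset of $X^n$, and let $M_n$ be the greatest cardinality of a ranked subset. Both depend on $\succsim$ alone. In any recursive representation, $N_n$ is the least number of cells of order $n$ that cover $[0,1]$, and $M_n$ is the greatest number of pairwise disjoint cells of order $n$. Our two axioms involve a number $\delta\in(0,1)$.

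\begin{covering}
For every $n$, each exhaustive subset of $X^n$ contains at least $\delta^{-n}$ plans.
\end{covering}

\begin{packing}
For every $n$, each ranked subset of $X^n$ contains at most $\delta^{-n}$ plans.
\end{packing}

The first axiom bounds the importance of the future from above: later consumption cannot make up for a short list of initial plans. The second bounds it from below: among sufficiently many initial plans, there are two whose comparison depends on what follows them. A violation of either axiom is witnessed by finitely many plans.

\begin{proposition}\label{procount}
Under Axioms \ref{ax1}-\ref{ax3}, the numbers $M_n$ and $N_n$ are finite, the sequence $(N_n)$ is nondecreasing, and $N_{n+m}\leq N_nN_m$. The limit in (\ref{eqdelta}) exists and satisfies
$$\delta^*=\sup_{n\geq1}N_n^{-1/n}\in(0,1].$$
In particular, $\delta$-Covering holds if and only if $\delta\geq\delta^*$.
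\end{proposition}

\subsection{Behavioral characterizations}

Our main result identifies the ordinal content of the contraction condition.

\begin{theorem}\label{thmmain}
Let $\delta\in(0,1)$. A binary relation on $X^{\N}$ satisfies Axioms \ref{ax1}-\ref{ax3} and $\delta$-Covering if and only if it admits a $\delta$-contraction representation.
\end{theorem}

By Proposition \ref{procount}, a preference that satisfies Axioms \ref{ax1}-\ref{ax3} therefore has a contracting aggregator if and only if $\delta^*<1$, and the set of available moduli is then $[\delta^*,1)$. The number $\delta^*$ is also the best rate at which utility differences can decay. Indeed, $\ell_n\geq1/N_n$ in every scale, so that $\liminf_n\ell_n^{1/n}\geq\delta^*$, while $\ell_n\leq(\delta^*)^n$ in the scale given by the theorem.

The proof is in Appendix \ref{appmain}. We outline the ``only-if'' part. Start from any recursive representation, and let $f_n(p)$ be the number of cells of order $n$ needed to cover $[0,p]$. The map $W_c$ sends a cover of $[p,q]$ by cells of order $n$ to a cover of $W_c([p,q])$ by cells of order $n+1$. Since no point belongs to three members of a minimal cover by intervals, this gives
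$$f_{n+1}(W_c(q))-f_{n+1}(W_c(p))\leq f_n(q)-f_n(p)+2.$$
We apply to these sequences a positive linear functional $\Lambda$ that vanishes on constant sequences and satisfies $\Lambda(0,z)=\delta^*\Lambda(z)$. The resulting function $\varphi(p)=\Lambda\big((f_n(p))_n\big)$ satisfies the contraction inequality with modulus $\delta^*$.

It remains to show that $\varphi$ is a change of scale. It is continuous because its increment on a cell of order $n$ is at most $(\delta^*)^n$. It is strictly increasing because $X$ is connected: an interval on which $\varphi$ is constant could be moved continuously from the bottom to the top of the utility range by varying the plan inserted before it.

\medskip

Adding the second axiom forces equality in (\ref{eqcon}).

\begin{theorem}\label{thmadd}
Let $\delta\in(0,1)$. A binary relation on $X^{\N}$ satisfies Axioms \ref{ax1}-\ref{ax3}, $\delta$-Covering and $\delta$-Packing if and only if it is represented by
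$$U(x)=\sum_{t=0}^{\infty}\delta^t v(x_t)$$
for some continuous and nonconstant function $v:X\to\R$.
\end{theorem}

The idea is that any slack in (\ref{eqcon}) can be exploited once every few periods. This produces cells that are exponentially shorter than $\delta^n$, and we can place enough of them side by side to violate $\delta$-Packing.

\begin{remark}
Theorem \ref{thmmain} concerns the contraction condition only. \cite{LS1984} also assume that the aggregator is concave, and our change of scale need not preserve concavity.
\end{remark}

\subsection{Smooth aggregators}

When the aggregator is smooth, $W_w'(p)$ is the marginal factor by which utility at date $n$ is discounted along the plan $w$. The ordinal discount factor can then be computed from these derivatives.

\begin{proposition}\label{prosmooth}
Let $(U,W)$ be a recursive representation with $\ell_n\to0$. Suppose that $\partial W/\partial p$ exists and is continuous and positive on $X\times[0,1]$. Then
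$$\delta^*=\lim_{n\to\infty}\Big(\max_{w\in X^n,\ p\in[0,1]}W_w'(p)\Big)^{1/n}.$$
\end{proposition}

For example, consider an aggregator of the type introduced by \cite{U1968}, namely $W(c,p)=v(c)+\beta(c)p$ with $\beta:X\to(0,1)$ continuous. Then $\delta^*=\max_c\beta(c)$. No change of scale, however irregular, improves on this modulus.

\section{Time perspective}\label{sec4}

\subsection{Indefinite postponement}

Besides Axioms \ref{ax1}-\ref{ax3}, Koopmans assumes that present consumption matters and that its ranking does not depend on the future.

\begin{axiom}[\textbf{Separability of the present}]\label{ax4}
(1) For every $c,c'\in X$ and $x,y\in X^{\N}$, $(c,x)\succsim(c',x)$ implies $(c,y)\succsim(c',y)$, and (2) $(c,x)\succ(c',x)$ for some $c,c'\in X$ and $x\in X^{\N}$.
\end{axiom}

He also uses a stronger form of Axiom \ref{ax1}.\footnote{Koopmans requires uniformity on each indifference class: for every utility level $r$ and every $\varepsilon>0$, there is $\eta>0$ such that each program within $\eta$ of a program with utility $r$ has a utility within $\varepsilon$ of $r$. This implies uniform continuity. Otherwise there are programs with $d(x^k,y^k)\to0$ whose utilities converge to two different limits. For large $k$, the segment from $x^k$ to $y^k$ contains a program whose utility is the midpoint $r$ of these limits, and the requirement fails at $r$.}

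\begin{unif}
The relation $\succsim$ is represented by a function that is uniformly continuous for the sup distance.
\end{unif}

This property is preserved by changes of scale. By \textit{Koopmans's postulates} we mean Axioms \ref{ax1}-\ref{ax4} together with Uniform continuity. Our result also holds when uniformity is replaced by the following familiar condition.

\begin{mono}
For every $x,y\in X^{\N}$, if $(x_t,z)\succsim(y_t,z)$ for all $t\in\N$ and $z\in X^{\N}$, then $x\succsim y$.
\end{mono}

\begin{theorem}\label{thmvanish}
Suppose that $\succsim$ satisfies Axioms \ref{ax1}-\ref{ax4}, and let $(U,W)$ be any recursive representation. The following statements are equivalent:
\begin{enumerate}[(i)]
\item Uniform continuity holds.
\item Monotonicity holds.
\item Utility differences vanish uniformly under postponement, i.e., $\ell_n\to0$.
\item $U$ is continuous for the product topology.
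\end{enumerate}
\end{theorem}

The implication from $(i)$ to $(iii)$ answers the question of \cite{KDW1964}. It also shows that, under Koopmans's postulates, the aggregator determines the preference, since $U(x)=\lim_nW_{x|n}(p)$ for every terminal value $p\in[0,1]$.

The proof is in Appendix \ref{appvanish}. We compare $U(x)$ with the lowest and the highest values that are compatible with the recursion along $x$. The main step shows that improving a program by a fixed amount at infinitely many dates raises its lowest value at least to its former highest value. If this failed, we could extract a plan whose repetition pushes two utility levels apart, which is incompatible with $(i)$ and with $(ii)$. Continuity then forces the lowest and highest values to agree. This last step needs care, because a small change in consumption need not improve it.

\begin{remark}
The proof that $(i)$ or $(ii)$ implies $(iii)$ and $(iv)$ does not use the compactness of $X$. It applies to every bounded convex consumption set.
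\end{remark}

\subsection{Limits of the result}

The first example shows that Koopmans's postulates do not imply the contraction condition in any scale.

\begin{example}
Let $X=[0,1]$ and $W(c,p)=p+(c-p)^3/4$. This function maps $[0,1]^2$ into $[0,1]$ and is strictly increasing in both arguments. Since $a^3-(a-h)^3\geq h^3/4$ for $h\geq0$, each $W_c$ maps an interval of length $h$ to one of length at most $h-h^3/16$. Hence $\ell_n\to0$, and $U(x)=\lim_nW_{x|n}(0)$ is continuous for the product topology and satisfies (\ref{eqrec}). Moreover, $U(c^\infty)=c$. All of Koopmans's postulates hold.

Let $c\leq1/2$ and $e_n=W_c^n(1)-c$. Then $e_0\geq1/2$ and $e_{n+1}=e_n(1-e_n^2/4)$. Because $(1-z)^{-2}\leq1+4z$ on $[0,1/4]$, we get $e_{n+1}^{-2}\leq e_n^{-2}+1$. The cell of $c^n$ therefore contains $[c,c+(n+4)^{-1/2}]$. A symmetric statement holds for $c\geq1/2$, and so
$$N_n\leq\sqrt{n+4}+2.$$
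Thus $\delta^*=1$, and $\ell_n\geq1/(\sqrt{n+4}+2)$ in every scale.
\end{example}

The second example shows that part (1) of Axiom \ref{ax4} cannot be dropped from Theorem \ref{thmvanish}.

\begin{example}
Let $X=[0,1]$, $W(c,p)=\min\{p,(p+c)/2\}$ and $U(x)=\lim_nW_{x|n}(1)$. Since $|W(c,p)-W(c',p')|\leq\max\{|c-c'|,|p-p'|\}$, the function $U$ is $1$-Lipschitz for the sup distance. Axioms \ref{ax1}-\ref{ax3}, part (2) of Axiom \ref{ax4}, Uniform continuity and Monotonicity all hold. But $W_1$ is the identity, so $\ell_n=1$ for every $n$.
\end{example}

The last example shows that Axioms \ref{ax1}-\ref{ax4} alone do not imply the four statements of the theorem.

\begin{example}
Let $X=[0,2]$ and $W(c,p)=\max\{p-\frac14,\frac p2\}+\frac14\min\{c,1\}$. Each $W_c$ is $1$-Lipschitz, and for $c\geq1$ it fixes every point of $[\frac12,1]$. Define
$$e(x)=\tfrac12\max\{1,\liminf_tx_t\},\qquad U(x)=\lim_nW_{x|n}(e(x)).$$
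If $e(x)=\frac12$, the limit equals $U_0(x)=\sum_t2^{-t-2}\min\{x_t,1\}$. If $e(x)>\frac12$, there is an $n$ such that $U(y)=W_{y|n}(e(y))$ for all $y$ near $x$. Hence $U$ is continuous where $e>\frac12$. It is also continuous where $e=\frac12$, because $0\leq U-U_0\leq e-\frac12$. Since $e(c,x)=e(x)$, equation (\ref{eqrec}) holds, and so do Axioms \ref{ax1}-\ref{ax4}. However, $W_1=W_2$, whereas $U(1^\infty)=\frac12$ and $U(2^\infty)=1$. Thus Monotonicity fails.
\end{example}

\section{Conclusion}

Koopmans's postulates make the distant future irrelevant, but they do not make it so at a geometric rate. The additional content of the contraction assumption is that the number of plans needed to reach all indifference classes grows exponentially with the horizon. The reciprocal of its growth rate is the least modulus that any utility scale can achieve, so a stationary preference has a well-defined discount factor even when it is not additive. Exponential discounting is the case in which ranked sets of plans grow no faster than exhaustive ones.

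\section*{Appendix}
\appendix

\section{Preliminaries}

\subsection{An eigenvector for the delay operator}

For a real sequence $z$, we write $(0,z)=(0,z_0,z_1,\dots)$, and we let $\mathbf 1=(1,1,\dots)$.

\begin{lemma}\label{lemeigen}
Let $\lambda\in(0,1)$, and let $N=(N_n)_{n\in\N}$ be a nondecreasing sequence such that $N_n\geq\lambda^{-n}$ for every $n$ and $N_n^{1/n}\to1/\lambda$. Let $E$ be the space of real sequences $z$ with $\sup_n|z_n|/N_n<\infty$. There is a positive linear functional $\Lambda$ on $E$ such that
$$\Lambda(N)=1,\qquad\Lambda(\mathbf 1)=0,\qquad\Lambda(0,z)=\lambda\Lambda(z)\quad\text{for every $z\in E$}.$$
\end{lemma}

\begin{proof}
The space $E$ contains $\mathbf 1$, and it is stable under $z\mapsto(0,z)$ because $N$ is nondecreasing. For $r\in(0,\lambda)$, the sum $Z(r)=\sum_nr^nN_n$ is finite. Since $Z(r)\geq\sum_n(r/\lambda)^n$, it tends to infinity as $r\uparrow\lambda$. Define $\Lambda_r(z)=Z(r)^{-1}\sum_nr^nz_n$. This functional is positive and linear, and
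$$|\Lambda_r(z)|\leq\sup_n\frac{|z_n|}{N_n},\quad\Lambda_r(N)=1,\quad\Lambda_r(\mathbf 1)=\frac1{(1-r)Z(r)},\quad\Lambda_r(0,z)=r\Lambda_r(z).$$
Take a sequence $r_k\uparrow\lambda$, and let $\Lambda(z)$ be the limit of $\Lambda_{r_k}(z)$ along a fixed free ultrafilter on $\N$.
\end{proof}

\subsection{Tiling by postponed intervals}

\begin{lemma}\label{lemtile}
Let $(U,W)$ be a recursive representation, and let $0<p<q<1$ and $m\geq1$ satisfy $\ell_m\leq\min\{p,1-q\}$. For every closed interval $K\subseteq[0,1]$ of positive length, there are plans $v^1,\dots,v^j\in X^m$ and points $p=p_0<p_1<\dots<p_j\leq1$ such that $p_j\geq q$ and $W_{v^i}(K)=[p_{i-1},p_i]$ for every $i$.
\end{lemma}

\begin{proof}
Some cell of order $m$ contains $0$ and hence lies in $[0,p]$. Likewise, some cell of order $m$ lies in $[q,1]$. Since $X^m$ is connected, the continuous function $v\mapsto W_v(\min K)$ takes every value in $[p,q]$. Thus, as long as $p_{i-1}<q$, we can choose $v^i$ so that $W_{v^i}(K)$ has left endpoint $p_{i-1}$, and we call its right endpoint $p_i$. The function $v\mapsto|W_v(K)|$ is continuous and positive on the compact set $X^m$, so the process stops after finitely many steps.
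\end{proof}

We call the intervals $W_{v^i}(K)$ the \textit{tiles} obtained from $K$. If $K$ is a cell of order $n$, they are cells of order $n+m$.

\section{Proofs for Section \ref{sec3}}

\subsection{Proof of Proposition \ref{prorec}}

The ``if'' part is immediate. Assume Axioms \ref{ax1}-\ref{ax3}. Since $X$ is bounded and convex, segments in $X^{\N}$ are continuous paths, so $X^{\N}$ is connected. The range of a continuous utility function is then a nondegenerate compact interval, which we normalize to $[0,1]$. By Axiom \ref{ax3}, the formula $W(c,U(x))=U(c,x)$ defines a function $W$ that is strictly increasing in its second argument. It is continuous in $c$ because $U$ is continuous. For fixed $c$, the range of $W_c$ is a continuous image of $X^{\N}$, hence an interval, so the increasing function $W_c$ is continuous. Finally, a separately continuous function that is monotone in one real argument is jointly continuous.

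\subsection{Proof of Proposition \ref{procount}}

Fix a recursive representation and $n\geq1$. The cells of order $n$ cover $[0,1]$, because $U(x)$ belongs to the cell of $x|n$. By compactness of $X^n$, their lengths are at least some $h>0$. Hence $M_n\leq1/h$. By connectedness and compactness, their left endpoints form an interval $[0,e]$. The cells with left endpoints $0,h,2h,\dots$ in $[0,e]$, one for each endpoint, cover $[0,e]$. Any cell that contains $1$ covers $[e,1]$. Thus $N_n$ is finite.

Each cell of order $n+1$ lies in a cell of order $n$, so $N_n\leq N_{n+1}$. If $F\subseteq X^n$ and $G\subseteq X^m$ are exhaustive, then
$$[0,1]=\bigcup_{w\in F}W_w([0,1])=\bigcup_{w\in F}\bigcup_{v\in G}W_w\big(W_v([0,1])\big),$$
so $N_{n+m}\leq N_nN_m$. By Fekete's lemma, $N_n^{1/n}$ converges to $\inf_{n\geq1}N_n^{1/n}\in[1,N_1]$. The remaining statements follow.

\subsection{Proof of Theorem \ref{thmmain}}\label{appmain}

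\noindent\textbf{Only-if part.} Let $(U,W)$ be a recursive representation, and let $\lambda=\delta^*$. By Proposition \ref{procount}, $\lambda\leq\delta<1$, and the sequence $N=(N_n)$, with $N_0=1$, satisfies the assumptions of Lemma \ref{lemeigen}. Let $\Lambda$ be the functional given by that lemma.

For a nonempty closed interval $J\subseteq[0,1]$, let $N_n(J)$ be the least number of cells of order $n$ that cover $J$. Define $f_n(p)=N_n([0,p])$ and $f(p)=(f_n(p))_{n\in\N}$. Then $f(p)$ is nondecreasing in $p$, with $f(0)=\mathbf 1$ and $f(1)=N$. In particular, $f(p)\in E$.

\begin{lemma}\label{lemcover}
For every $c\in X$ and $0\leq p\leq q\leq1$,
$$f(W_c(q))-f(W_c(p))\leq\big(0,f(q)-f(p)\big)+2\cdot\mathbf 1.$$
\end{lemma}

\begin{proof}
The term of index $0$ on the left is zero. Let $n\geq0$, and take a cover of $[0,q]$ by $f_n(q)$ cells of order $n$. Among three intervals with a common point, one lies in the union of the other two. By minimality, at most two members of the cover contain $p$. At least $f_n(p)$ members meet $[0,p]$, at least $N_n([p,q])$ members meet $[p,q]$, and a member that meets both contains $p$. Hence
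$$f_n(p)+N_n([p,q])\leq f_n(q)+2.$$
The map $W_c$ sends $[p,q]$ onto $[W_c(p),W_c(q)]$ and sends cells of order $n$ to cells of order $n+1$. Therefore,
\begin{align*}
f_{n+1}(W_c(q))-f_{n+1}(W_c(p))&\leq N_{n+1}\big([W_c(p),W_c(q)]\big)\\
&\leq N_n([p,q])\leq f_n(q)-f_n(p)+2.\qedhere
\end{align*}
\end{proof}

Define $\varphi(p)=\Lambda(f(p))$. This function is nondecreasing, with $\varphi(0)=0$ and $\varphi(1)=1$. Applying $\Lambda$ to the inequality of Lemma \ref{lemcover} and iterating, we obtain
\begin{equation}\label{eqphi}
0\leq\varphi(W_w(q))-\varphi(W_w(p))\leq\lambda^n\big(\varphi(q)-\varphi(p)\big)
\end{equation}
for all $w\in X^n$ and $p\leq q$. In particular, $\varphi$ varies by at most $\lambda^n$ on each cell of order $n$.

\begin{lemma}
The function $\varphi$ is continuous and strictly increasing.
\end{lemma}

\begin{proof}
Fix $p\in[0,1]$ and $n$, and cover $[0,1]$ by finitely many cells of order $n$. Cells are closed, so those members of the cover that contain $p$ cover a neighborhood of $p$ in $[0,1]$. On this neighborhood, $|\varphi-\varphi(p)|\leq\lambda^n$. Since $n$ is arbitrary, $\varphi$ is continuous at $p$.

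Suppose that $\varphi(p)=\varphi(q)$ for some $p<q$, and choose $n$ with $\lambda^n<1/2$. By (\ref{eqphi}), for every $w\in X^n$, the function $\varphi$ takes a single value $h(w)$ on $W_w([p,q])$. This interval has positive length, and its endpoints depend continuously on $w$. It therefore meets $W_{w'}([p,q])$ for all $w'$ near $w$. Thus $h$ is locally constant, and hence constant on the connected set $X^n$. But $h(w)\leq\lambda^n$ when the cell of $w$ contains $0$, and $h(w)\geq1-\lambda^n$ when it contains $1$. This is a contradiction.
\end{proof}

Hence $\varphi$ is a change of scale. By (\ref{eqphi}) with $n=1$, the pair defined in (\ref{eqscale}) is a $\lambda$-contraction representation. Since $\lambda\leq\delta$, it is also a $\delta$-contraction representation.

\medskip

\noindent\textbf{If part.} Axioms \ref{ax1}-\ref{ax3} hold by Proposition \ref{prorec}. Every cell of order $n$ has length at most $\delta^n$, so at least $\delta^{-n}$ such cells are needed to cover $[0,1]$.

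\subsection{Proof of Theorem \ref{thmadd}}

\noindent\textbf{Only-if part.} By Theorem \ref{thmmain}, there is a $\delta$-contraction representation $(U,W)$. We claim that (\ref{eqcon}) always holds with equality. Suppose instead that
$$W_c(q)-W_c(p)=\delta(q-p)-\varepsilon$$
for some $c\in X$, $p<q$ and $\varepsilon>0$. By continuity, we may assume that $0<p<q<1$. Let $\theta=1-\varepsilon/\delta\in(0,1)$. For every $q'\in[q,1]$, we have
\begin{equation}\label{eqslack}
W_c(q')-W_c(p)\leq\delta(q'-p)-\varepsilon\leq\theta\delta(q'-p).
\end{equation}

Choose $m$ with $\delta^m\leq\min\{p,1-q\}$, so that Lemma \ref{lemtile} applies. Let $K$ be any cell. The tiles obtained from $K$ subdivide an interval $[p,q']$ with $q'\geq q$. By (\ref{eqslack}), one of them, say $J$, satisfies
$$|W_c(J)|\leq\theta\delta|J|\leq\theta\delta^{m+1}|K|.$$
The interval $W_c(J)$ is a cell whose order exceeds that of $K$ by $m+1$. Starting from $[0,1]$ and repeating this step $k$ times, we obtain a cell $K_k$ of order $k(m+1)$ with $|K_k|\leq\theta^k\delta^{k(m+1)}$.

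The tiles obtained from $K_k$ are cells of order $n=k(m+1)+m$, and their lengths are at most $\theta^k\delta^n$. There are thus at least $(q-p)\theta^{-k}\delta^{-n}$ of them. The odd-numbered tiles are pairwise disjoint, so
$$M_n\geq\frac{q-p}2\,\theta^{-k}\delta^{-n}.$$
For large $k$, this contradicts $\delta$-Packing, which proves the claim.

It follows that $W(c,p)=v(c)+\delta p$, where $v(c)=W(c,0)$ is continuous. Iterating (\ref{eqrec}) gives $U(x)=\sum_{t<n}\delta^tv(x_t)+\delta^nU(\sigma^nx)$, and we let $n$ tend to infinity. The function $v$ is nonconstant because $U$ is.

\medskip

\noindent\textbf{If part.} After a positive affine transformation, the range of $v$ is $[0,1-\delta]$. Then $U$ and $W(c,p)=v(c)+\delta p$ form a recursive representation in which every cell of order $n$ has length $\delta^n$. Hence $M_n\delta^n\leq1\leq N_n\delta^n$.

\subsection{Proof of Proposition \ref{prosmooth}}

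Let $D_n$ be the maximum of $W_w'(p)$ over $w\in X^n$ and $p\in[0,1]$. Let $\omega$ be a modulus of continuity of $\log(\partial W/\partial p)$ in its second argument, uniform in the first. By the chain rule, $\log W_w'(p)$ is a sum of $n$ values of this function. As $p$ varies, their second arguments remain in fixed cells of orders $0,1,\dots,n-1$. Hence, for all $p$ and $p'$,
$$|\log W_w'(p)-\log W_w'(p')|\leq\sum_{k<n}\omega(\ell_k)=o(n).$$
By the mean value theorem, $\ell_n\leq D_n\leq e^{o(n)}\ell_n$. It thus suffices to prove that $\ell_n^{1/n}\to\delta^*$. We have $1/N_n\leq\ell_n\leq1$. This gives the lower bound and settles the case $\delta^*=1$.

Suppose that $\delta^*<1$, and let $\varphi$ be the change of scale constructed in Appendix \ref{appmain}. Let $p=1/3$ and $q=2/3$, choose $m$ with $\ell_m\leq1/3$, and let $\kappa>0$ be the minimum of $\partial W/\partial p$. Apply Lemma \ref{lemtile} to a cell of order $n$ and length $\ell_n$. Each tile has length at least $\kappa^m\ell_n$, so there are at most $1/(\kappa^m\ell_n)$ tiles. By (\ref{eqphi}), $\varphi$ varies by at most $(\delta^*)^{n+m}$ on each of them. Therefore,
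$$0<\varphi(q)-\varphi(p)\leq\frac{(\delta^*)^{n+m}}{\kappa^m\ell_n}.$$
Thus $\ell_n\leq C(\delta^*)^n$ for a constant $C$ that does not depend on $n$, which gives the upper bound.

\section{Proofs for Section \ref{sec4}}\label{appvanish}

Throughout this section, $\succsim$ satisfies Axioms \ref{ax1}-\ref{ax4}, and $(U,W)$ is a recursive representation.

\subsection{Lowest and highest values}

By Axiom \ref{ax4}, two maps $W_c$ and $W_{c'}$ either coincide or are strictly ordered at every point, and they do not all coincide. Let $\underline c$ and $\overline c$ be the first terms of $\underline x$ and $\overline x$. Then $W(\underline c,0)=0$ and $W(\overline c,1)=1$, so $W_{\underline c}$ is the smallest of these maps and $W_{\overline c}$ is the largest. Define the \textit{level} of $c$ by
$$u(c)=W(c,0)/W(\overline c,0).$$
The function $u$ maps $X$ continuously onto $[0,1]$, and we can write $W(c,p)=V(u(c),p)$, where $V:[0,1]^2\to[0,1]$ is strictly increasing in both arguments. The range of $V(\cdot,p)$ is the interval $W(X,p)$, so $V$ is separately continuous. Being monotone, it is jointly continuous. We write $V_s=V(s,\cdot)$ and $V_\alpha=V_{\alpha_0}\circ\dots\circ V_{\alpha_{k-1}}$ for $\alpha\in[0,1]^k$.

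For a sequence of levels $\alpha\in[0,1]^{\N}$, define
$$L(\alpha)=\lim_nV_{\alpha|n}(0),\qquad H(\alpha)=\lim_nV_{\alpha|n}(1).$$
The first sequence is nondecreasing and the second is nonincreasing. Both $L$ and $H$ are nondecreasing in $\alpha$, and
$$L(\alpha)=V(\alpha_0,L(\sigma\alpha)),\qquad H(\alpha)=V(\alpha_0,H(\sigma\alpha)).$$
Writing $u(x)=(u(x_t))_{t\in\N}$, we deduce from (\ref{eqrec}) that
\begin{equation}\label{eqsandwich}
L(u(x))\leq U(x)\leq H(u(x))\quad\text{for every $x\in X^{\N}$}.
\end{equation}

We identify $\xi\in[0,1]$ with the point $(1-\xi)\underline c+\xi\overline c$ of $X$. On this segment, $u$ is continuous, with $u(0)=0$ and $u(1)=1$, but it need not be monotone. Local extrema of $u$ are understood relative to the segment and need not be strict. For $s\in[0,1]$, let
$$\tau^-(s)=\min\{\xi\in[0,1]:u(\xi)=s\},\qquad\tau^+(s)=\max\{\xi\in[0,1]:u(\xi)=s\}.$$
By the intermediate value theorem, $u<s$ on $[0,\tau^-(s))$ and $u>s$ on $(\tau^+(s),1]$. Hence $\tau^-(s)$ is not a local minimum of $u$ when $s>0$, and $\tau^+(s)$ is not a local maximum when $s<1$. Both functions are increasing. Moreover, $\tau^-$ is left-continuous: if $s_k\uparrow s$, then $\tau^-(s_k)$ increases to a point $\xi\leq\tau^-(s)$ with $u(\xi)=s$, so $\xi=\tau^-(s)$. In the same way, $\tau^+$ is right-continuous.

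\subsection{Four lemmas}

In this subsection we assume that Uniform continuity or Monotonicity holds.

\begin{lemma}\label{lemA}
There are no $k\geq1$, $\alpha\in[0,1]^k$ and $p,q\in[0,1]$ such that
$$V_\alpha(p)<p<q<V_\alpha(q).$$
\end{lemma}

\begin{proof}
Suppose that they exist. Note that $0<p$ and $q<1$.

Assume first Uniform continuity. Let $r$ be the smallest fixed point of $V_\alpha$ in $[p,q]$. Then $r>p$, and $V_\alpha(r')<r'$ for all $r'\in[p,r)$. Consequently, for every $r'<r$, we have $V_\alpha^n(r')<p$ for all large $n$. Let $x$ be the first program with utility $r$ on the segment from $\underline x$ to $\overline x$. There are programs $y$ arbitrarily close to $x$ with $U(y)<r$. Let $w$ be a plan with levels $\alpha$. The programs $(w^n,x)$ and $(w^n,y)$ are at distance $d(x,y)$. The first has utility $r$, while the second has utility less than $p$ for large $n$. This contradicts the uniform continuity of $U$.

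Assume now Monotonicity. Then $U(x)$ depends only on $u(x)$. For $\beta\in[0,1]^k$, let $G(\beta)$ be the utility of a program with levels $\beta^\infty$. The composition of $G$ with the map $(\xi_i)\mapsto(u(\xi_i))$ is continuous. That map is a continuous surjection of the compact cube $[0,1]^k$ onto itself, hence a quotient map, so $G$ is continuous. By (\ref{eqrec}), $G(\beta)$ is a fixed point of $V_\beta$. By Monotonicity, $G(0,\dots,0)=0$ and $G(1,\dots,1)=1$.

If $\beta\leq\alpha$, then $V_\beta(p)<p$, so $G(\beta)\neq p$. Following the segment from $(0,\dots,0)$ to $\alpha$, we find that $G(\alpha)<p$. If $\beta\geq\alpha$, then $V_\beta(q)>q$, so $G(\beta)\neq q$. Following the segment from $(1,\dots,1)$ to $\alpha$, we find that $G(\alpha)>q$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemB}
Let $\alpha,\beta\in[0,1]^{\N}$ satisfy $\alpha\leq\beta$ and $\limsup_t(\beta_t-\alpha_t)>0$. Then $H(\alpha)\leq L(\beta)$.
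\end{lemma}

\begin{proof}
Let $p_t=L(\sigma^t\beta)$ and $q_t=H(\sigma^t\alpha)$, and suppose that $p_0<q_0$. If $p_{t+1}\geq q_{t+1}$, then $p_t=V(\beta_t,p_{t+1})\geq V(\alpha_t,q_{t+1})=q_t$. Hence $p_t<q_t$ for every $t$.

Choose $\varepsilon>0$ such that $T=\{t:\beta_t-\alpha_t\geq2\varepsilon\}$ is infinite, and let
$$\kappa=\min\big\{V(s+\varepsilon,p)-V(s,p):0\leq s\leq1-\varepsilon,\ 0\leq p\leq1\big\}>0.$$
Let $\gamma_t=(\alpha_t+\beta_t)/2$. For every $t$,
$$V(\gamma_t,p_{t+1})\leq p_t\qquad\text{and}\qquad V(\gamma_t,q_{t+1})\geq q_t,$$
and for $t\in T$ both inequalities hold with a margin of at least $\kappa$. Since $T$ is infinite, it contains dates $i<j$ with $|p_i-p_j|<\kappa$ and $|q_i-q_j|<\kappa$. For $\gamma'=(\gamma_i,\dots,\gamma_{j-1})$, we then have
$$V_{\gamma'}(p_j)\leq p_i-\kappa<p_j<q_j<q_i+\kappa\leq V_{\gamma'}(q_j).$$
This contradicts Lemma \ref{lemA}.
\end{proof}

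\begin{lemma}\label{lemC}
Let $x\in[0,1]^{\N}$ be a program on the segment, and let $\xi$ be the limit of a subsequence of $(x_t)$. If $\xi$ is not a local maximum of $u$, then $U(x)=H(u(x))$. If $\xi$ is not a local minimum of $u$, then $U(x)=L(u(x))$.
\end{lemma}

\begin{proof}
We prove the first statement; the second is symmetric. Let $\eta>0$, and choose $\xi'$ with $|\xi'-\xi|<\eta$ and $u(\xi')>u(\xi)$. There are infinitely many dates $t$ at which $|x_t-\xi|<\eta$ and $u(x_t)<(u(\xi)+u(\xi'))/2$. Let $y$ be obtained from $x$ by putting $\xi'$ at these dates. By (\ref{eqsandwich}) and Lemma \ref{lemB},
$$U(y)\geq L(u(y))\geq H(u(x)).$$
Since $\sup_t|x_t-y_t|\leq2\eta$ and $\eta$ is arbitrary, continuity gives $U(x)\geq H(u(x))$. The reverse inequality is in (\ref{eqsandwich}).
\end{proof}

\begin{lemma}\label{lemD}
We have $U(\tau^-(1)^\infty)=1$ and $U(\tau^+(0)^\infty)=0$.
\end{lemma}

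\begin{proof}
This is immediate under Monotonicity. Assume Uniform continuity. Let $c=\tau^-(1)$ and $0\leq\xi<c$, so that $u(\xi)<1=u(c)$. By Lemma \ref{lemB} and (\ref{eqsandwich}),
$$\lim_nU(\xi^n,\overline x)=H(u(\xi)^\infty)\leq L(1^\infty)\leq U(c^\infty).$$
On the other hand, $U(c^n,\overline x)=V_1^n(1)=1$ for every $n$. By uniform continuity, $U(\xi^n,\overline x)$ tends to $1$ as $\xi\uparrow c$, uniformly in $n$. Hence $U(c^\infty)=1$. The second equality is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thmvanish}}

We first show that each of $(i)$ and $(ii)$ implies $(iii)$. Let $\alpha\in[0,1]^{\N}$. We claim that $L(\alpha)=H(\alpha)$, and we consider four cases.

\textbf{Case 1:} The sequence $\alpha$ takes some value $s\in(0,1)$ infinitely often. Choose a program $x$ on the segment, with levels $\alpha$, that equals $\tau^-(s)$ infinitely often and $\tau^+(s)$ infinitely often. By Lemma \ref{lemC}, $L(\alpha)=U(x)=H(\alpha)$.

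\textbf{Case 2:} A subsequence of $\alpha$ converges to some $s\in(0,1)$. There is an infinite set $T$ along which $\alpha_t\to s$ and on which either $\alpha_t\leq s$ throughout or $\alpha_t\geq s$ throughout. We treat the first alternative; the second is symmetric, with $\tau^+$ in place of $\tau^-$. Let $x_t=\tau^-(\alpha_t)$ for every $t$. By left-continuity, $x_t\to\tau^-(s)$ along $T$. Thus $U(x)=L(\alpha)$ by Lemma \ref{lemC}.

Let $x^{(n)}$ be obtained from $x$ by putting $\tau^-(s)$ at all dates $t\in T$ with $t\geq n$. Then $d(x^{(n)},x)\to0$. The sequence $u(x^{(n)})$ is at least $\alpha$ and falls under Case 1. By (\ref{eqsandwich}),
$$U(x^{(n)})=H(u(x^{(n)}))\geq H(\alpha).$$
Letting $n$ tend to infinity gives $L(\alpha)\geq H(\alpha)$.

\textbf{Case 3:} Both $0$ and $1$ are limits of subsequences of $\alpha$. Let $x_t=\tau^+(\alpha_t)$ if $\alpha_t<1/2$, and $x_t=\tau^-(\alpha_t)$ otherwise. Then $\tau^+(0)$ and $\tau^-(1)$ are limits of subsequences of $x$. By Lemma \ref{lemC}, $H(\alpha)=U(x)=L(\alpha)$.

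\textbf{Case 4:} The sequence $\alpha$ converges to $1$ or to $0$. By symmetry, assume that it converges to $1$. Let $x_t=\tau^-(\alpha_t)$, so that $x_t\to\tau^-(1)$. By Lemma \ref{lemC}, $U(x)=L(\alpha)$. The programs $(x|n,\tau^-(1)^\infty)$ converge to $x$ for the sup distance. By Lemma \ref{lemD}, their utilities are $V_{\alpha|n}(1)$, which converge to $H(\alpha)$. Hence $L(\alpha)=H(\alpha)$.

Every sequence falls under Case 2, 3 or 4, so the claim is proved. The functions $\alpha\mapsto V_{\alpha|n}(1)-V_{\alpha|n}(0)$ are continuous on the compact product space $[0,1]^{\N}$, and they decrease pointwise to zero. By Dini's theorem, they converge uniformly. Their maxima are the numbers $\ell_n$, so $(iii)$ holds.

Now assume $(iii)$. Then $U$ is the uniform limit of the functions $x\mapsto W_{x|n}(0)$, each of which is continuous for the product topology. This gives $(iv)$. It also gives $U(x)=L(u(x))$, and $(ii)$ follows because $L$ is nondecreasing.

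Finally, assume $(iv)$. The product topology on $X^{\N}$ is compact and is induced by the metric $\sum_t2^{-t}\|x_t-y_t\|$, which is at most $2d(x,y)$. Hence $U$ is uniformly continuous for this metric, and so for $d$. This gives $(i)$ and completes the proof.

\newpage

\end{document}
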